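\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\s}{s}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Positively 1-complemented subspaces]{An elementary classification of positively 1-complemented subspaces of Schatten spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boffy has shown that an indecomposable subspace of the Schatten space $S^p$, $1\leq p<\infty$, is the range of a positive contractive projection exactly when it has one of five explicit forms. Her proof rests on the Arazy--Friedman classification of all 1-complemented subspaces, with a separate interpolation argument for $p=2$. We give a short, self-contained proof which needs neither of these and is the same for every $p$. The five forms are derived from a fixed point lemma, itself a consequence of the strict monotonicity of the norm on positive operators.
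\end{abstract}

\maketitle

{\it Keywords: Positive projections, Schatten spaces, Jordan algebras, spin systems.

2020 Mathematics subject classification: Primary 47B10, 46B28.}

\section{Introduction}

The theory of contractive projections on $L^p$ spaces goes back to Douglas \cite{Douglas65} and Ando \cite{Ando}, who related them to weighted conditional expectations. For $p=2$ every closed subspace is 1-complemented, but this exception disappears when the projection is required to be positive: for every $1\leq p<\infty$, the ranges of the positive contractive projections are the closed sublattices.

For the Schatten spaces $S^p$ with $p\neq 2$, the 1-complemented subspaces were determined by Arazy and Friedman in two memoirs \cite{AF1,AF2} (1978, 1992). Le Merdy, Ricard and Roydor \cite{MRR} (2009) extracted the completely 1-complemented subspaces from that list, and Boffy \cite{Boffy} (2025) extracted the positively 1-complemented ones. She also proved that her answer holds for $p=2$. To do so, she transfers the projection from $S^2$ to other exponents by interpolation and duality, applies the Arazy--Friedman theorem there, and transfers the conclusion back.

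A second line of work concerns arbitrary noncommutative $L^p$ spaces. Arhancet and Raynaud \cite{AR} lift a positive contractive projection to a unital projection on a von Neumann algebra, and Arhancet \cite{Arh} shows, in the spirit of Effros and St{\o}rmer \cite{ES}, that the lifted map has a Jordan algebra $J$ as its range. The original range is then the closure of $h^{1/2}Jh^{1/2}$ for some positive $h$. To get an explicit list, one still has to find the possible algebras $J$ and the position of $h$ relative to $J$. For trace preserving maps on matrices, that is, for $p=1$ in finite dimension, questions of this kind were studied by Koashi and Imoto \cite{KI} in the completely positive case, and in \cite{Idel,LW,Yam} in the positive case.

The purpose of this paper is to prove Boffy's theorem, stated below as Theorem \ref{main}, directly and for all $1\leq p<\infty$ at once. Apart from the basic properties of $S^p$ and of the Fock space, we use only three textbook facts, listed in Section \ref{background}. In particular we use no result of \cite{AF1,AF2,Boffy,MRR}, no interpolation, no modular theory and no structure theorem for Jordan algebras.

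The idea is as follows. The range $X$ contains a family of positive ``atoms'' $a_j$ with orthogonal supports which together support $X$. It also contains the modulus of each of its self-adjoint elements. If $y+y^*\in X$, where $y$ is an off-diagonal block between the supports of $a_j$ and $a_k$, then
\[
|y+y^*|=|y^*|+|y|
\]
is block diagonal, so it is a combination of $a_j$ and $a_k$. Hence the polar part of $y$ intertwines $a_j$ and $a_k$. This one observation produces both the tensor factor and the spin system which appear in the theorem.

Several ingredients are borrowed, although we prove them all. Lemma \ref{jordan} is the Schatten case of the results of \cite{AR,Arh} just mentioned. Lemma \ref{lattice}(1) adapts the classical sublattice argument, and Lemma \ref{atoms} is a Jordan counterpart of a theorem of Tomiyama \cite{Tom} on normal conditional expectations. Positive parts and polar decompositions of off-diagonal blocks already occur in \cite{KI}. The way we introduce coordinates is that of Jordan, von Neumann and Wigner \cite{JNW}; see also St{\o}rmer \cite{Sto}. What we contribute is the short route through these ideas, in particular Lemma \ref{fixed}, the proof of Lemma \ref{atoms} and the use of the modulus described above.

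\subsection*{Structure of the paper}
\begin{itemize}
\item \textbf{Section \ref{background}} fixes the notation and recalls the classical facts that we use.
\item \textbf{Section \ref{range}} proves the fixed point lemma, derives three stability properties of the range from it, and shows that atoms exist.
\item \textbf{Section \ref{description}} puts the range in a normal form and states the main theorem.
\item \textbf{Section \ref{proof}} reads off the five types from the normal form and constructs a positive contractive projection onto each of them.
\end{itemize}

\section{Model spaces and background}\label{background}

Hilbert spaces are complex and separable, and their sums and tensor products are Hilbertian. We fix $1\leq p<\infty$ and let $q$ be the conjugate exponent. The support projection of a positive operator $h$ is $\s(h)$. An operator $x$ is \emph{supported by} an orthogonal projection $e$ if $x=exe$. We write $x\circ y=\frac12(xy+yx)$.

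We refer to \cite{Simon} for Schatten spaces. Besides H\"older's inequality and trace duality, we use the pinching inequality
\begin{equation}\label{pinch}
\sum_k\|f_kxf_k\|_p^p\leq\|x\|_p^p,\qquad x\in S^p(H),
\end{equation}
for mutually orthogonal projections $f_k$. We also use that if a bounded sequence $(b_n)$ converges strongly to $b$, and $y\in S^r(H)$ with $1\leq r<\infty$, then $b_ny\to by$ in $S^r(H)$. The three other facts that we need are these.
\begin{enumerate}[label=(\Alph*)]
\item If $0\leq x\leq h$ in $B(H)$, then $x=h^{1/2}bh^{1/2}$ for some $0\leq b\leq \s(h)$ (Douglas' lemma \cite{Douglas66}).
\item A unital positive map $E$ between $C^*$-algebras satisfies $E(b)^2\leq E(b^2)$ for self-adjoint $b$ (Kadison's inequality \cite{Kad}).
\item A unital contraction between $C^*$-algebras is positive \cite[Proposition 2.11]{Paulsen}.
\end{enumerate}

\begin{lemma}\label{monotone}
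If $0\leq x\leq y$ in $S^p(H)$, then $\|x\|_p\leq\|y\|_p$, with equality only if $x=y$.
\end{lemma}
\begin{proof}
Let $(\xi_n)$ be an orthonormal basis of eigenvectors of $x$. By Jensen's inequality,
\[
\|x\|_p^p=\sum_n\langle x\xi_n,\xi_n\rangle^p\leq\sum_n\langle y\xi_n,\xi_n\rangle^p\leq\sum_n\langle y^p\xi_n,\xi_n\rangle=\|y\|_p^p.
\]
If equality holds, the positive operator $y-x$ has zero diagonal, so it vanishes.
\end{proof}

The terminology below is that of \cite{Boffy}. A subspace of $S^p(H)$ is \emph{positively 1-complemented} if it is the range of a positive contractive projection on $S^p(H)$. Two subspaces are \emph{operator-disjoint} if $x^*y=xy^*=0$ for all $x$ in the first and $y$ in the second. A subspace is \emph{indecomposable} if it is not the sum of two nonzero operator-disjoint subspaces. Subspaces $X\subset S^p(H)$ and $Y\subset S^p(H')$ are \emph{positively equivalent} if
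\[
X=UYU^*\quad\text{and}\quad Y=U^*XU
\]
for some partial isometry $U:H'\to H$. In that case a positive contractive projection $Q$ onto $Y$ yields one onto $X$, namely $x\mapsto UQ(U^*xU)U^*$.

For a countable set $I$, let $S^p_I=S^p(\ell^2_I)$, with matrix units $E_{jk}$ and transposition $\top$. The symmetric and the anti-symmetric operators in $B(\ell^2_I)$ form the spaces $\Sy_I$ and $\A_I$. Their intersections with $S^p_I$ are $\Sy^p_I$ and $\A^p_I$.

A \emph{spin system} is a finite, possibly empty, family of pairwise anticommuting self-adjoint unitaries. An example is given by the Pauli matrices
\[
\rho_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\rho_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\rho_3=-i\rho_1\rho_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For $N\geq1$, let $\La_N$ be the anti-symmetric Fock space over $\C^N$, with creation operators $c_1,\dots,c_N$. The operators $s_j=c_j+c_j^*$ and $s_{N+j}=(c_j-c_j^*)/i$, $1\leq j\leq N$, form a spin system, and their ordered products form a basis of $B(\La_N)$. Adding $\gamma=i^Ns_1\cdots s_{2N}$ to this family gives again a spin system. Set
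\[
\E_{2N}=\Span\{1,s_1,\dots,s_{2N}\},\qquad \F_N=\E_{2N}\oplus\C\gamma,
\]
and let $\sigma:\F_N\to\F_N$ be the linear map which is the identity on $\E_{2N}$ and sends $\gamma$ to $-\gamma$. We write $\E^p_{2N}$ and $\F^p_N$ when these spaces are viewed in $S^p(\La_N)$. The following lemma is classical.

\begin{lemma}\label{clifford}
Let $(t_1,\dots,t_{2N})$ be a spin system on a Hilbert space $L$. There is a unitary identification $L=\La_N\otimes L'$ under which $t_j=s_j\otimes1$ for all $j$. The operators commuting with all the $t_j$ are then those of the form $1\otimes c$.
\end{lemma}
\begin{proof}
The spin relations determine the products and the adjoints of the elements of the above basis. So $s_j\mapsto t_j$ extends to a unital $*$-representation of the matrix algebra $B(\La_N)$, which must be a multiple of the identity representation.
\end{proof}

\section{Results on the range of a positive contractive projection}\label{range}

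In this section $P$ is a positive contractive projection on $S^p(H)$ and $X$ is its range. Since $P$ is positive, $X$ is spanned by the cone $X_+$ of its positive elements.

\begin{lemma}\label{fixed}
Let $x\in S^p(H)$ be positive. If $x\leq gP(x)g$ for some orthogonal projection $g$, then $x\in X$.
\end{lemma}
\begin{proof}
With $y=P(x)$, we have
\[
\|y\|_p\leq\|x\|_p\leq\|gyg\|_p=\|y^{1/2}gy^{1/2}\|_p\leq\|y\|_p.
\]
Lemma \ref{monotone} gives $x=gyg$ and $y^{1/2}gy^{1/2}=y$. The second identity means that $(1-g)y^{1/2}=0$. Hence $y=gyg=x$.
\end{proof}

We apply this lemma three times.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item If $x\in X$ is self-adjoint, then $|x|\in X$.
\item If $h,x\in X_+$ and $g=1-\s(h)$, then $gxg\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x_+$ be the positive part of $x$. Compressing the inequality $x=P(x)\leq P(x_+)$ by $g=\s(x_+)$ gives $x_+\leq gP(x_+)g$. So $x_+\in X$, and $|x|=2x_+-x\in X$.

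(2) Let $\xi\in gH$. The positive functional $z\mapsto\langle P(z)\xi,\xi\rangle$ on $S^p(H)$ has the form $z\mapsto\Tr(kz)$ for some bounded $k\geq0$. It vanishes at $h$, so $k^{1/2}h^{1/2}=0$ and $k=gkg$. It therefore takes the same value at $x$ and at $gxg$. As $\xi$ is arbitrary, $gxg=gP(gxg)g$, and Lemma \ref{fixed} applies to $gxg$.
\end{proof}

Let $h\in X_+$, and let $B_h$ be the algebra $\s(h)B(H)\s(h)$, with unit $\s(h)$. Define
\[
\theta_h:B_h\to S^p(H),\qquad \theta_h(b)=h^{1/2}bh^{1/2}.
\]
This map is injective, and $\theta_h(b)\geq0$ if and only if $b\geq0$. Since $h^{1/2}\in S^{2p}(H)$, it takes bounded strongly convergent sequences to norm convergent ones. The map $P$ preserves the order interval $[0,h]$, so by (A) it preserves the range of $\theta_h$. Thus $E_h=\theta_h^{-1}P\theta_h$ is a unital positive projection on $B_h$. Its self-adjoint fixed points form the real vector space
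\[
J_h=\{b\in B_h:\ b=b^*,\ \theta_h(b)\in X\}.
\]

\begin{lemma}\label{jordan}
\begin{enumerate}
\item The space $J_h$ is closed under the product $\circ$. If $b\in J_h$ and $t>0$, then the spectral projection $1_{[t,\infty)}(b)$ belongs to $J_h$.
\item Every element of $X$ supported by $\s(h)$ lies in the closed complex span of $\theta_h(J_h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $b\in J_h$, (B) gives $b^2\leq E_h(b^2)$, that is, $\theta_h(b^2)\leq P(\theta_h(b^2))$. By Lemma \ref{fixed} with $g=1$, we get $b^2\in J_h$. By polarization $J_h$ is closed under $\circ$, so it contains the real polynomials in $b$. The projection $1_{[t,\infty)}(b)$ is the strong limit of a bounded sequence of such polynomials. It belongs to $J_h$ because $X$ is closed.

(2) The range of $\theta_h$ contains all finite matrices with respect to an orthonormal basis of $\s(h)H$ made of eigenvectors of $h$. So an element $x\in X$ supported by $\s(h)$ can be written $x=\lim\theta_h(b_n)$. Then $x=P(x)=\lim\theta_h(E_h(b_n))$, and $E_h(b_n)\in J_h+iJ_h$.
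\end{proof}

\begin{definition}
An atom of $X$ is an element $a\in X_+$ with $\|a\|_p=1$ such that every element of $X$ supported by $\s(a)$ is a multiple of $a$.
\end{definition}

\begin{lemma}\label{atoms}
Every nonzero $h\in X_+$ dominates a positive multiple of an atom.
\end{lemma}
\begin{proof}
Let $\pi_\zeta$ denote the rank one projection onto a unit vector $\zeta$. Summing over an orthonormal basis of $\s(h)H$, we have $\sum_\zeta P(\theta_h(\pi_\zeta))=P(h)\neq0$. So we can choose $\zeta$ such that the positive element $b=E_h(\pi_\zeta)$ of $J_h$ is nonzero, and then $t>0$ such that $e=1_{[t,\infty)}(b)\in J_h$ is nonzero.

Let $f\leq e$ be a nonzero projection in $J_h$, and let $f'=\s(h)-f$. Since $(f-f')\pi_\zeta(f-f')\geq0$, we have
\[
\pi_\zeta\leq 2f\pi_\zeta f+2f'\pi_\zeta f'\leq2\|f\zeta\|^2f+2f'.
\]
Apply $E_h$, which fixes $f$ and $f'$, and compress by $f$. This gives
\[
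tf\leq fbf\leq2\|f\zeta\|^2f,
\]
so $\|f\zeta\|^2\geq t/2$. Hence an orthogonal family of such projections has at most $2/t$ members. Take a family of the largest possible size, and let $f$ be one of its members. Then the only projections of $J_h$ below $f$ are $0$ and $f$. By Lemma \ref{jordan}(1), every $c\in J_h$ with $0\leq c\leq f$ is a multiple of $f$.

Put $a=\theta_h(f)\leq h$. By (A) and the above, every $x\in X$ with $0\leq x\leq a$ is a multiple of $a$. Therefore $J_a=\R\s(a)$, and $a/\|a\|_p$ is an atom by Lemma \ref{jordan}(2).
\end{proof}

\section{Description of the positively 1-complemented subspaces}\label{description}

All five types will come from the following normal form.

\begin{proposition}\label{normal}
Let $X\subset S^p(H)$ be nonzero, indecomposable and positively 1-complemented. There are a countable set $I$, a Hilbert space $K$, a positive injective $a\in S^p(K)$, a spin system $(w_1,\dots,w_n)$ on $K$ commuting with $a$, and an isometry $U:\ell^2_I\otimes K\to H$, such that $X=U\overline{Z}U^*$, where $\overline Z$ is the closure of
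\begin{equation}\label{Z}
Z=\Sy^p_I\otimes a+\sum_{m=1}^n\A^p_I\otimes w_ma.
\end{equation}
Moreover, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n=0$;
\item $n=3$ and $w_3=-iw_1w_2$;
\item $n=1$;
\item $n\geq2$ and $|I|=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: block decomposition.} Let $(a_j)_{j\in I}$ be a maximal family of atoms with mutually orthogonal supports $e_j$. It is countable. Choose summable numbers $\lambda_j>0$, and set
\[
h=\sum_j\lambda_ja_j\in X_+,\qquad e=\s(h)=\sum_je_j.
\]
If $x\in X_+$, then $(1-e)x(1-e)\in X_+$ by Lemma \ref{lattice}(2). This element is zero, by Lemma \ref{atoms} and maximality. So every element of $X$ is supported by $e$.

Each $e_j$ belongs to $J_h$, since $\theta_h(e_j)=\lambda_ja_j$. For $b\in J_h$ and $j\neq k$, the space $J_h$ therefore contains
\[
e_jbe_j=2e_j\circ(e_j\circ b)-e_j\circ b
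\quad\text{and}\quad
e_jbe_k+e_kbe_j=4e_j\circ(e_k\circ b).
\]
As $a_j$ is an atom, $\theta_h(e_jbe_j)\in\C a_j$. For $j\neq k$, consider the real vector space
\[
V_{jk}=\{v\in e_jB(H)e_k:\ v+v^*\in J_h\}.
\]
Every $b\in J_h$ is the strong limit of its compressions by finite sums of the $e_j$. By Lemma \ref{jordan}(2), it follows that $X$ is the closed complex span of the elements
\begin{equation}\label{generators}
a_j\quad(j\in I),\qquad
a_j^{1/2}va_k^{1/2}+a_k^{1/2}v^*a_j^{1/2}\quad(j\neq k,\ v\in V_{jk}).
\end{equation}
In particular $e_jXe_j=\C a_j$. We also have
\begin{equation}\label{rules}
V_{jk}^*=V_{kj},\qquad V_{jk}V_{kl}\subset V_{jl}\quad(j,k,l\text{ distinct}),
\end{equation}
because $2(v+v^*)\circ(u+u^*)=vu+(vu)^*$ for $v\in V_{jk}$ and $u\in V_{kl}$.

\smallskip
\emph{Step 2: the off-diagonal blocks.} We claim that every nonzero $v\in V_{jk}$ is a positive multiple of a partial isometry $u$ such that
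\begin{equation}\label{intertwine}
u^*u=e_k,\qquad uu^*=e_j,\qquad ua_k=a_ju.
\end{equation}
Let $y=a_j^{1/2}va_k^{1/2}\neq0$. Then $y+y^*\in X$, so Lemma \ref{lattice}(1) gives
\[
|y^*|+|y|=|y+y^*|\in X.
\]
Compressing by $e_j$ and by $e_k$, we see that $|y^*|$ is a multiple of $a_j$ and $|y|$ is a multiple of $a_k$. Taking norms, $|y^*|=ca_j$ and $|y|=ca_k$ with $c=\|y\|_p$. The polar decomposition $y=u|y|=|y^*|u$ now yields (\ref{intertwine}). It follows that $ua_k^{1/2}=a_j^{1/2}u$, so $y=c\,a_j^{1/2}ua_k^{1/2}$. Hence $v=cu$, as claimed.

\smallskip
\emph{Step 3: coordinates.} By (\ref{rules}) and Step 2, the relation ``$j=k$ or $V_{jk}\neq\{0\}$'' is an equivalence relation on $I$. By (\ref{generators}), its classes split $X$ into operator-disjoint subspaces. As $X$ is indecomposable, there is only one class.

Fix $o\in I$, let $K=e_oH$, and let $a$ be the restriction of $a_o$ to $K$. Put $u_o=e_o$, and for $j\neq o$ choose a nonzero partial isometry $u_j\in V_{jo}$. If $(\delta_j)$ is the canonical basis of $\ell^2_I$, the formula $U(\delta_j\otimes\xi)=u_j\xi$ defines an isometry of $\ell^2_I\otimes K$ onto $eH$. By Step 2, the real vector space
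\[
D_{jk}=u_j^*V_{jk}u_k\subset B(K)
\]
consists of multiples of unitaries commuting with $a$. The map $x\mapsto U^*xU$ turns the elements (\ref{generators}) into
\begin{equation}\label{generators2}
E_{jj}\otimes a,\qquad E_{jk}\otimes da+E_{kj}\otimes d^*a\quad(j\neq k,\ d\in D_{jk}).
\end{equation}

By (\ref{rules}) we have $u_ju_k^*\in V_{jk}$, so $1\in D_{jk}$. For $d\in D_{jk}$ it follows that
\begin{equation}\label{realpart}
d+d^*=(1+d)^*(1+d)-1-d^*d\in\R1.
\end{equation}
Hence $D_{jk}=D_{jk}^*=D_{kj}$. For distinct $j,k,l$, (\ref{rules}) gives $D_{jk}D_{kl}\subset D_{jl}$, and in particular $D_{jk}\subset D_{jl}$. So all the $D_{jk}$ are equal to a single space $D$, which is closed under multiplication if $|I|\geq3$. If $|I|=1$, we set $D=\R1$.

\smallskip
\emph{Step 4: the spin system.} By (\ref{realpart}), $D=\R1\oplus iW$ for a real vector space $W$ of self-adjoint operators. The square of each element of $W$ is a scalar, so the formula $w\circ w'=(w|w')1$ defines an inner product on $W$. The nonzero elements of $W$ are invertible and commute with $a$. Restriction to an eigenspace of $a$, which is finite dimensional, is therefore injective on $W$, and $n=\dim W$ is finite. An orthonormal basis $(w_1,\dots,w_n)$ of $W$ is a spin system. Taking $d=1,iw_1,\dots,iw_n$ in (\ref{generators2}), we find $U^*XU=\overline Z$. Since $UU^*=e$, we get $X=U\overline ZU^*$.

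Finally, suppose that none of (i), (iii), (iv) holds, so that $n\geq2$ and $|I|\geq3$. Then the skew-adjoint unitary $w_1w_2$ lies in $D$. So $-iw_1w_2$ is a unit vector of $W$ orthogonal to $w_1$ and $w_2$, and we may take it as $w_3$. A fourth basis vector would anticommute with $w_1$ and $w_2$, and hence commute with $w_3$, which is impossible. Thus (ii) holds.
\end{proof}

We can now state the main theorem of \cite{Boffy}. As in that paper, one of the two blocks in types 3 and 4 may be absent. We express this by allowing the spaces $H_1$ and $H_2$ to be $\{0\}$.

\begin{theorem}[Boffy]\label{main}
Let $1\leq p<\infty$. An indecomposable subspace $X$ of $S^p(H)$ is positively 1-complemented if and only if it is positively equivalent to a space of one of the following types:
\begin{enumerate}
\item $O\Sy^p_I\otimes a_1$, with $O\in\Sy_I$ unitary;
\item $O\A^p_I\otimes a_1$, with $O\in\A_I$ unitary;
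\item $\{(x\otimes a_1,\,x^\top\otimes a_2):\ x\in S^p_I\}$;
\item $\{(vx\otimes a_1,\,\sigma(v)\sigma(x)\otimes a_2):\ x\in\F^p_N\}$, with $v\in\F_N$ unitary;
\item $v\E^p_{2N}\otimes a_1$, with $v\in\E_{2N}$ unitary.
\end{enumerate}
Here $I$ is a countable set, $N\geq2$, the operators $a_k\in S^p(H_k)$ are positive and injective, and pairs denote block diagonal operators.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

We may assume that $X\neq\{0\}$. For the direct implication, we show that in each case of Proposition \ref{normal} the space $Z$ is unitarily conjugate to a space in the list. The listed spaces are closed, so this suffices.

For the converse, we must find a positive contractive projection onto each listed space. The next lemma removes the factors $a_k$. Let $\nu\in\{1,2\}$, let $a_k\in S^p(H_k)$ be nonzero, positive and injective for $1\leq k\leq\nu$, and put $\alpha_k=\|a_k\|_p^p$. Multiplying all the $a_k$ by a constant, we may assume that $\sum_k\alpha_k=1$. For a Hilbert space $L$, let $S^p_\alpha(L)$ be the space $S^p(L)^\nu$ with the coordinatewise order and the norm $(\sum_k\alpha_k\|x_k\|_p^p)^{1/p}$.

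\begin{lemma}\label{tensor}
If $Y$ is the range of a positive contractive projection $Q$ on $S^p_\alpha(L)$, then $\{(x_k\otimes a_k)_k:\ x\in Y\}$ is positively 1-complemented in $S^p(\bigoplus_kL\otimes H_k)$.
\end{lemma}
\begin{proof}
The map $\iota(x)=(x_k\otimes a_k)_k$ is a positive isometry on $S^p_\alpha(L)$. Let $z\in S^p(\bigoplus_kL\otimes H_k)$ have diagonal blocks $z_k$. For $y\in B(L)$ of finite rank, $\|y\otimes a_k^{p-1}\|_q=\alpha_k^{1/q}\|y\|_q$, where $a_k^0=1$. By duality, the formula
\[
\alpha_k\Tr(x_ky)=\Tr\bigl(z_k(y\otimes a_k^{p-1})\bigr)
\]
defines $x_k\in S^p(L)$ with $\alpha_k\|x_k\|_p^p\leq\|z_k\|_p^p$. The map $R(z)=(x_k)_k$ is positive, it is contractive by (\ref{pinch}), and $R\iota$ is the identity. So $\iota QR$ is a positive contractive projection onto $\iota(Y)$.
\end{proof}

\subsection{Types 1 and 2}
In case (i), $Z=\Sy^p_I\otimes a$ is of type 1, with $O=1$.

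In case (ii), Lemma \ref{clifford} with $N=1$ lets us write $K=\C^2\otimes H_1$, $w_m=\rho_m\otimes1$ and $a=1\otimes a_1$. Let $I'=I\times\{1,2\}$. The matrix $\rho_2$ is anti-symmetric and $1,\rho_1,\rho_3$ are symmetric, so
\[
\A^p_{I'}=\Sy^p_I\otimes\rho_2+\A^p_I\otimes\Span\{1,\rho_1,\rho_3\}.
\]
Multiplying by the anti-symmetric unitary $O=1\otimes\rho_2$ gives
\[
O\A^p_{I'}=\Sy^p_I\otimes1+\A^p_I\otimes\Span\{\rho_1,\rho_2,\rho_3\}.
\]
Hence $Z=O\A^p_{I'}\otimes a_1$ is of type 2.

Conversely, let $O\in B(\ell^2_I)$ be unitary with $O^\top=\varepsilon O$, where $\varepsilon=\pm1$. The map $T(x)=Ox^\top O^*$ is a positive isometry of $S^p_I$, and $T(Ox)=\varepsilon Ox^\top$. So $\frac12(\mathrm{Id}+T)$ is a positive contractive projection. Its range is $O\Sy^p_I$ if $\varepsilon=1$, and $O\A^p_I$ if $\varepsilon=-1$. We conclude by Lemma \ref{tensor} with $\nu=1$.

\subsection{Type 3}
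In case (iii), let $H_1=\ker(w_1-1)$ and $H_2=\ker(w_1+1)$. Then $K=H_1\oplus H_2$ and $a=(a_1,a_2)$. For $y\in\Sy^p_I$ and $z\in\A^p_I$, we have
\[
y\otimes a+z\otimes w_1a=\bigl((y+z)\otimes a_1,\ (y+z)^\top\otimes a_2\bigr).
\]
Since $S^p_I=\Sy^p_I+\A^p_I$, the space $Z$ is of type 3.

Conversely, if both blocks are present, apply Lemma \ref{tensor} to the positive projection
\[
Q(x_1,x_2)=(x,x^\top),\qquad\text{where } x=\alpha_1x_1+\alpha_2x_2^\top.
\]
It is contractive because $\|x\|_p^p\leq\alpha_1\|x_1\|_p^p+\alpha_2\|x_2\|_p^p$ by convexity. If only one block is present, take $\nu=1$ and $Q=\mathrm{Id}$.

\subsection{Types 4 and 5}
In case (iv), $\Sy^p_I=\Span\{1,\rho_1,\rho_3\}$ and $\A^p_I=\C\rho_2$. Hence
\[
Z=\Span\{1,t_1,\dots,t_{n+2}\}\,(1\otimes a),
\]
where
\[
(t_1,\dots,t_{n+2})=(\rho_1\otimes1,\ \rho_3\otimes1,\ \rho_2\otimes w_1,\dots,\rho_2\otimes w_n)
\]
is a spin system commuting with $1\otimes a$. Write $n+2$ as $2N$ or $2N+1$, so that $N\geq2$. By Lemma \ref{clifford}, we may identify $\C^2\otimes K$ with $\La_N\otimes L'$ in such a way that $t_j=s_j\otimes1$ for $j\leq2N$. Then $1\otimes a$ becomes $1\otimes a'$, with $a'\in S^p(L')$ positive and injective.

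If $n+2=2N$, then $Z=\E^p_{2N}\otimes a'$ is of type 5, with $v=1$. If $n+2=2N+1$, then $(\gamma\otimes1)t_{2N+1}$ commutes with $t_1,\dots,t_{2N}$. So $t_{2N+1}=\gamma\otimes w$, where $w$ is a self-adjoint unitary commuting with $a'$. Split $L'$ into $H_1=\ker(w-1)$ and $H_2=\ker(w+1)$, and write $a'=(a_1,a_2)$. Then
\[
Z=\{(x\otimes a_1,\,\sigma(x)\otimes a_2):\ x\in\F^p_N\}
\]
is of type 4, with $v=1$.

We turn to the converse. The span of $1$ and a spin system is closed under $*$ and $\circ$. It is therefore closed under the triple product
\[
\{x,y,z\}=\tfrac12(xy^*z+zy^*x)=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*.
\]
The graph $G=\{(x,\sigma(x)):x\in\F_N\}$ is such a span, for the spin system formed by the $(s_j,s_j)$ and $(\gamma,-\gamma)$. Let $v\in\F_N$ be unitary and put $V=(v,\sigma(v))$. The elements $VV^*V$ and $V\circ V^*$ of $G$ have first coordinates $v$ and $1$, so they equal $V$ and $1$. Thus $VV^*$ and $V^*V$ are projections with sum $2$, and $V$ is unitary.

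Consequently, every space of type 4 or 5 has the form considered in Lemma \ref{tensor} with $Y=VY_0$, where $Y_0$ is the span of $1$ and a spin system in the algebra $M=B(\La_N)^\nu$, and $V\in Y_0$ is unitary. Indeed, take $Y_0=\E_{2N}$ for type 5, $Y_0=G$ for type 4 with two blocks, and $Y_0=\F_N$ for type 4 with one block. The space $Y$ contains $1=VV^*$, and it is closed under the triple product because $\{Vx,Vy,Vz\}=V\{x,y,z\}$.

Equip $M$ with the trace $\tau(x)=\sum_k\alpha_k\Tr(x_k)$ and the norms $\|x\|_{r,\tau}=\tau(|x|^r)^{1/r}$, $1\leq r<\infty$. For $r=p$ this is the norm of $S^p_\alpha(\La_N)$. Let $Q:M\to Y$ be the orthogonal projection for the inner product $\tau(y^*x)$. We check that $Q$ is contractive for every $r$ by the usual duality argument (compare \cite{Calvert}).

Let $x\in M$, and let $y=Q(x)$ have polar decomposition $y=u|y|$. Since $\{y,y,u|y|^{2m-1}\}=u|y|^{2m+1}$ for $m\geq1$, we have $u\varphi(|y|)\in Y$ for every odd real polynomial $\varphi$. Choose $\varphi$ with $\varphi(\lambda)=\lambda^{r-1}$ at each nonzero eigenvalue $\lambda$ of $|y|$, and put $z=u\varphi(|y|)$. As $x-y$ is orthogonal to $z$, H\"older's inequality gives, for $y\neq 0$,
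\[
\|y\|_{r,\tau}^r=\tau(z^*y)=\tau(z^*x)\leq\|y\|_{r,\tau}^{r-1}\|x\|_{r,\tau}.
\]
So $Q$ is contractive for every $r$. Letting $r\to\infty$, we see that it is contractive for the operator norm. It is also unital, hence positive by (C). Lemma \ref{tensor} now applies, and the proof of Theorem \ref{main} is complete. \qed

\begin{remark}
The proof also shows that an arbitrary positively 1-complemented subspace is a $p$-direct sum of pairwise operator-disjoint subspaces, each positively equivalent to a space of one of the five types. Indeed, indecomposability was used only in Step 3 of Proposition \ref{normal}, to ensure that $I$ has a single class. In general one applies the rest of the argument to each class.

Conversely, let $X$ be a $p$-direct sum of pairwise operator-disjoint ranges $X_\beta$ of positive contractive projections $P_\beta$. The $X_\beta$ are invariant under $*$, so they are supported by mutually orthogonal projections $f_\beta$. By (\ref{pinch}), the map $x\mapsto\sum_\beta P_\beta(f_\beta xf_\beta)$ is a positive contractive projection onto $X$.
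\end{remark}

\end{document}
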